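\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large Estimating Peer Effects Using Two Names and a Count}

\medskip
Claude. Autonomous unpublished manuscript

\bigskip
Abstract
\end{center}

\noindent We determine how much network data is needed to estimate the linear-in-means model when no model of link formation is imposed. It is enough that each respondent reports her number of friends and names two of them at random. Whenever the complete network would permit root-$n$ estimation, a linear instrumental variable estimator based on these reports is root-$n$ consistent and asymptotically normal, even in one large network. With a single name, without the count, or with names that are not drawn at random, even the sign of the peer effect can be unidentified. With $k\ge2$ names, the minimax error is of order $(ns)^{-1/2}+(nk)^{-1/2}s^{-1}$, where $s$ measures the strength of identification under complete data.

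\bigskip
\noindent\textit{JEL Codes: C26, C31, C83}

\noindent Keywords: Social networks, Peer effects, Survey design, Identification, Minimax rates

\section{Introduction}

Studies of peer effects rarely observe every link, because listing all of a respondent's friends and matching them to a roster is costly (Breza et al., 2020). The leading remedy is to fit a model of link formation to the available data and simulate the missing links. Boucher and Houndetoungan (2025) develop this approach for the linear-in-means model and show that it matters: in the Add Health data, accounting for missing links raises the estimated endogenous effect by half. Their simulated GMM estimator requires a correctly specified formation model, many small groups, and a high-level identification condition. Two questions remain. Can one do without the formation model? If so, how much network data is needed?

This paper answers both questions for surveys that ask for a fixed number of names. The answer is \emph{two random names and a count}: each respondent states how many friends she has and identifies two of them, drawn at random. The network may be directed or undirected, sparse or dense, split into groups or connected, and related to the covariates in any way. We impose only the usual bound that rules out dominant individuals.

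Our first result is that these data suffice (Theorems \ref{th:rate} and \ref{th:clt}). The estimator is a linear GMM. It is root-$n$ consistent under the same rank condition that is \emph{necessary} for root-$n$ estimation when the whole network is observed. No separate assumption on the relevance of the instruments is needed. The usual robust standard errors are valid, even for one connected network.

Our second result is that each of the three requirements is needed (Theorem \ref{th:nec}). Suppose the survey collects only one name, or omits the count, or lets respondents choose whom to name. Then models whose peer effects range over an arbitrarily fine grid in $(-1,1)$ can generate exactly the same distribution of data. Estimates from such surveys must therefore rely on further restrictions, such as a formation model.

Our third result gives the statistical cost of the missing links (Theorem \ref{th:minimax}). With $n$ respondents, $k\ge2$ names each, and complete-data identification strength $s$, the minimax error for the endogenous effect is of order
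\begin{equation}\label{eq:rho}
\rho(n,k,s)=\frac{1}{\sqrt{ns}}+\frac{1}{s\sqrt{nk}}
\end{equation}
whenever this is below one. The first term is the error with complete data. About $1/s$ names are therefore as good as the entire network, however many friends people have. Our estimator attains (\ref{eq:rho}) without knowledge of $s$.

These results relate to three strands of the literature.

\emph{Reconstructing the network:} Chandrasekhar and Lewis (2016), Herstad (2023), and Boucher and Houndetoungan (2025) impute links from parametric formation models. Sun and Zhang (2026) allow a nonparametric model with conditionally independent links, and Hayes and Levin (2026) use low-rank structure. We do not impute links. The randomness of the survey replaces assumptions on the distribution of the network.

\emph{Corrections without a formation model:} The closest work is Lewbel, Qu, and Tang (2025). They study links that are misclassified at rates that do not depend on other links, which excludes surveys with a fixed number of names. They build instruments from a second measurement of the network or from the transpose of the observed network, and we borrow both ideas. In their analysis, the relevance of the instruments is a separate condition. What we add is a finite list of instruments that is relevant whenever complete data identify the model, together with matching lower bounds. Griffith (2022), Yauck (2022), and Marray (2025) derive bias corrections for censored or sampled links, the last two using information on degrees. The proposal to add a count to a fixed-choice survey is due to Ott et al.\ (2019), and Boucher and Houndetoungan (2025) also recommend it.

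\emph{Limits of estimation:} Hayes and Levin (2025) give minimax lower bounds when the network is observed. Tseng (2026) shows that aggregated relational data from part of a population may not identify the sign of a spillover regression slope. We know of no earlier matching upper and lower bounds in the amount of link data.

Section \ref{sec:model} sets out the model and the survey. Section \ref{sec:iv} constructs the estimator, and Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:ext} treats missing reports, endogenous networks, and fixed effects. Section \ref{sec:concl} concludes. All proofs are in the appendices.

\section{The Model}\label{sec:model}

There are $n$ individuals. Individual $i$ has $d_i$ friends, none of whom is herself. Let $G_{ij}=1/d_i$ if $j$ is a friend of $i$, and $G_{ij}=0$ otherwise. We observe the outcomes $y$ and an $n\times p$ matrix of characteristics $X$, but not $G$. Unless stated otherwise, we condition on $(G,X)$, so their joint distribution plays no role.

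We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. We fix a constant $L\ge5$. The positive constants $c$ and $C$ depend only on $L$ and $p$, and may change from line to line.

\subsection{The Linear-in-Means Model}

Following Manski (1993) and Bramoull\'e, Djebbari, and Fortin (2009), outcomes satisfy
\begin{equation}\label{eq:model}
y=X\beta+GX_c\gamma+\alpha Gy+\varepsilon .
\end{equation}
The matrix $X$ may include a constant, and $X_c$ consists of the columns of $X$ that have contextual effects. Let $\theta=(\beta',\gamma',\alpha)'$ and $M=(I-\alpha G)^{-1}$.

\begin{assumption}\label{as:reg}
The entries of $X$ are at most $L$ in absolute value, $|\theta|\le L$, and $|\alpha|\le1-1/L$. The absolute column sums of $G$ and $M$ are at most $L$.
\end{assumption}

\begin{assumption}\label{as:exo}
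$\E(\varepsilon\mid G,X)=0$ and $\|\Var(\varepsilon\mid G,X)\|\le L$.
\end{assumption}

The bound on column sums is standard (Kelejian and Prucha, 1998). For $L$ large enough, it holds if groups are bounded. It also holds for undirected networks in which the ratio of any two positive degrees is bounded. Degrees themselves need not be bounded.

Define $\mu=M(X\beta+GX_c\gamma)$, so that $y=\mu+M\varepsilon$. The expected regressors and the \emph{strength of identification} are
\[
V=[X,\ GX_c,\ G\mu],\qquad s=\lambda_{\min}(V'V/n).
\]
With one covariate $x$ and no constant, $s>0$ if and only if $\alpha\beta+\gamma\ne0$ and $x$, $Gx$, $G^2x$ are linearly independent. This is the familiar condition of Bramoull\'e, Djebbari, and Fortin (2009), stated for a given $x$ as in Martellosio (2022). The quantity $s$ limits what can be learned even from complete data.

\begin{proposition}[Complete data]\label{pr:bench}
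Let $(G,X,\theta)$ satisfy Assumption \ref{as:reg}. There are two models with this $G$ and $X$, one of them with parameter $\theta$, that satisfy Assumptions \ref{as:reg} and \ref{as:exo} with $4L$ in place of $L$ and have the following property. Every estimator of $\theta$, even one that uses $G$, has expected error at least $c\min\{1,(ns)^{-1/2}\}$ in one of the two models.
\end{proposition}

Root-$n$ estimation from the complete network thus requires $s$ to stay away from zero.

\subsection{The Network Survey}

\begin{assumption}[$k$ names and a count]\label{as:survey}
Each individual $i$ reports $d_i$ and a uniformly random subset of $\min(k,d_i)$ of her friends. Given $(G,X)$, these subsets are independent of each other and of $\varepsilon$.
\end{assumption}

For example, the respondent lists her friends by their initials and the interviewer draws $k$ of them. Only those $k$ must be matched to the roster.

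The count lets us turn a sample without replacement into a sample with replacement. Let $k\ge2$ and $h=\lfloor k/2\rfloor$. For each $i$ with $d_i>0$, draw $2h$ independent uniform labels from $\{1,\dots,d_i\}$. At most $\min(k,d_i)$ of them are distinct. Assign the reported names, in random order, to the distinct labels. This has the same law as passing the labels through a uniformly random bijection onto the friends of $i$. We therefore obtain $2h$ independent uniform draws of a friend.

Let $H_{ij}$ be the share of the first $h$ draws that equal $j$, and let $K_{ij}$ be the share of the last $h$. Both rows are zero if $d_i=0$. The $2n$ rows of $H$ and $K$ are independent, both diagonals are zero, and $\E H=\E K=G$.

\section{Instrumental Variable Estimator}\label{sec:iv}

We first explain the construction. Replacing $G$ by $K$ gives the feasible regressors $\hat V=[X,KX_c,Ky]$. At the true parameter, the residual is
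\begin{equation}\label{eq:e}
e=y-\hat V\theta=\varepsilon-(K-G)u,\qquad u=X_c\gamma+\alpha y .
\end{equation}
Any instrument for individual $i$ that is built from $X$, $H$, and the rows of $K$ other than row $i$ is uncorrelated with $e_i$. Valid instruments are thus easy to find.

The difficulty is relevance. At a wrong value $\theta+t$, the expected residual is $-Vt$. The ideal instrument $Vt$ involves all powers of $G$, hence walks that leave the same individual many times along different links. Two names do not reveal such walks. However, multiplying by $I-\alpha G$ removes the high powers:
\[
(I-\alpha G)Vt=Qa\quad\text{for some vector }a,\qquad Q=[X,\ GX,\ G^2X].
\]
The instrument $(I-\alpha G)'Qa$ therefore has inner product $|Qa|^2$ with $Vt$, and this is positive whenever $Vt\ne0$. For every $\alpha$ and $t$, this instrument is a combination of the columns of
\[
Z_0=[Q,\ G'Q].
\]
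So $Z_0$ is relevant whenever the model is identified. Moreover, the resulting moments use each row of $G$ at most twice. This is why two names are enough.

To make $Z_0$ feasible, let $\hat Q=[X,HX,H^2X]$. Draw independent fair coins $\chi_i\in\{0,1\}$ and let $D=\diag(\chi_1,\dots,\chi_n)$. Individuals with $\chi_i=1$ supply equations, while the others supply the transposed instruments:\footnote{Sample splitting for instruments goes back to Angrist and Krueger (1995). Here it is what makes the usual standard errors valid. All draws made by the researcher are independent of the data.}
\[
Z=[\,2D\hat Q,\ P'\hat Q\,],\qquad P=4(I-D)KD .
\]
Let $\hat S=\hat Q'\hat Q+(n/k)I$ and $W=\diag(\hat S,\hat S)^{-1}$. Our estimator is any measurable solution of
\begin{equation}\label{eq:gmm}
\hat\theta\in\arg\min_{|\vartheta|\le2L}\ (y-\hat V\vartheta)'ZWZ'(y-\hat V\vartheta).
\end{equation}

\begin{theorem}[Two names and a count suffice]\label{th:rate}
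Under Assumptions \ref{as:reg}--\ref{as:survey}, for every $n$ and every $k\ge2$,
\[
\E|\hat\theta-\theta|\le C\min\{1,\rho(n,k,s)\}.
\]
\end{theorem}

The bound holds in finite samples, and $C$ does not depend on the degrees or on $k$. With Proposition \ref{pr:bench}, it shows that two names and a count give the rate $n^{-1/2}$ on every sequence of networks on which complete data do.

For inference we restrict the dependence of the errors.

\begin{assumption}\label{as:clt}
The population is partitioned into known clusters of size at most $L$. Given $(G,X)$, errors in different clusters are independent, $\E\varepsilon_i^4\le L$, and $\lambda_{\min}(\Var\varepsilon)\ge1/L$.
\end{assumption}

Clusters may be single individuals, and links may cross clusters freely. Let $Z_i$ be row $i$ of $Z$, written as a column. Define $\hat e=y-\hat V\hat\theta$ and $B=(\hat V'ZWZ'\hat V)^{-1}\hat V'ZW$.

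\begin{theorem}[Inference]\label{th:clt}
Consider a sequence of populations that satisfy Assumptions \ref{as:reg}--\ref{as:clt}, with $k\ge2$ fixed, $n\to\infty$, and $\liminf s>0$. Then $\hat\theta=BZ'y$ with probability tending to one, and $\hat\theta-\theta=O_p(n^{-1/2})$. For every fixed $\lambda\ne0$,
\[
\frac{\lambda'(\hat\theta-\theta)}{\widehat{\mathrm{se}}}\to_d N(0,1),\qquad
\widehat{\mathrm{se}}^{\,2}=\sum_g\Big(\sum_{i\in g}\lambda'BZ_i\hat e_i\Big)^2,
\]
where $g$ runs over the clusters.
\end{theorem}

This is the textbook cluster-robust standard error. It needs no correction for the sampling of links or for network dependence.

\section{Limits of Partial Network Data}\label{sec:lower}

We first show that none of the three features of the survey can be dropped.

\begin{theorem}[Each requirement is necessary]\label{th:nec}
Fix $k\ge1$ and an odd integer $r>k$. Let $\mathcal A=\{2j/r: j\in\mathbb Z,\ |2j|<r-k\}$. Consider any one of the following surveys:
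\begin{enumerate}
\item[(a)] the count and one random name;
\item[(b)] $k$ random names and no count;
\item[(c)] the count and $k$ names chosen by the respondent.
\end{enumerate}
There is a family of models, one for each value $\alpha\in\mathcal A$, with the following properties. The population consists of i.i.d.\ groups of fixed size. For every realization of the network, Assumptions \ref{as:reg}, \ref{as:exo}, and \ref{as:clt} hold and $s\ge s_0$, where $L$ and $s_0>0$ depend only on $r$. The joint distribution of $X$, $y$, group membership, and the reports is the same for all $\alpha\in\mathcal A$.
\end{theorem}

The grid $\mathcal A$ contains zero and becomes dense in $(-1,1)$ as $r$ grows. In each of these models, Theorem \ref{th:clt} would give root-$n$ inference from two random names and a count. Parts (b) and (c) concern the usual censored survey. They show that no fixed number of names can replace the count or the random draw.

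We next ask what additional names buy. Let $\mathcal P(n,s_0)$ be the set of models with $X=[\mathbf 1,x]$ and $X_c=x$ that satisfy Assumptions \ref{as:reg} and \ref{as:exo} and have $s\ge s_0$.

\begin{theorem}[Minimax rate]\label{th:minimax}
Let $k\ge2$, $n\ge144^2$, and $0<s_0\le1/144$. Under Assumption \ref{as:survey},
\[
c\min\{1,\rho(n,k,s_0)\}\ \le\ \inf_{\tilde\alpha}\ \sup_{\mathcal P(n,s_0)}\E|\tilde\alpha-\alpha|\ \le\ C\min\{1,\rho(n,k,s_0)\},
\]
where the infimum is over all estimators based on $X$, $y$, and the reports.
\end{theorem}

Complete data correspond to $k\ge n$. The theorem has three implications for survey design. Uniformly consistent estimation is possible if and only if $ns_0\to\infty$ and $nks_0^2\to\infty$. When $k<1/s_0$, the rate depends on the design only through $nk$, the total number of names requested. When $k\ge1/s_0$, further names improve at most the constant.

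\section{Extensions}\label{sec:ext}

We take $k=2$ in this section.

\subsection{Missing Reports}

Suppose that the report of $i$ is available only if $R_i=1$. The indicators $R_i$ are independent of each other, of the names, and of $\varepsilon$. Their means $\pi_i\ge1/L$ are known. This covers a network survey given to a random sample of individuals. It also covers surveys that record the count and, independently, each link with a known probability $\pi$. In that case, set $R_i=1$ when at least $\min(2,d_i)$ links of $i$ are recorded, so that $\pi_i\ge\pi^2$, and pick the names at random among them.

Let $\kappa_i=R_i/\pi_i$. Let $\hat Q^{[i]}=[X,HX,H\Psi^{[i]}HX]$, where $\Psi^{[i]}$ is the matrix $\diag(\kappa_1,\dots,\kappa_n)$ with its $i$th diagonal entry replaced by one. Take $W=I/n$, and let row $i$ of $Z$ be
\begin{equation}\label{eq:ipw}
\chi_i\kappa_i\Big[\,2\hat Q^{[i]}_{i\cdot},\ \ 4\sum_j(1-\chi_j)\kappa_jK_{ji}\hat Q^{[i]}_{j\cdot}\Big].
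\end{equation}
The resulting estimator uses only the available reports.

\begin{proposition}\label{pr:missing}
Theorem \ref{th:clt} holds for this estimator.
\end{proposition}

\subsection{Endogenous Networks}

Assumption \ref{as:exo} can be dropped when $X$ is a treatment randomized after the network has formed. We center the treatment at its known mean, as in Borusyak and Hull (2023), and absorb the intercept into $\varepsilon$.

\begin{proposition}\label{pr:endog}
Let $G$ and $\varepsilon$ be dependent in any way, with $|\varepsilon|_\infty\le L$. Given $(G,\varepsilon)$, let the rows of $X$ be independent with mean zero. Under Assumptions \ref{as:reg} and \ref{as:survey}, the estimator (\ref{eq:gmm}) satisfies, for $0<s_0\le1$,
\[
\E\big[\,|\hat\theta-\theta|\,\mathbf 1\{s\ge s_0\}\big]\le\frac{C}{s_0\sqrt n}.
\]
\end{proposition}

\subsection{Group Fixed Effects}

Suppose that all links lie within the clusters of Assumption \ref{as:clt}, that nobody is isolated, and that (\ref{eq:model}) includes an unrestricted intercept for each cluster. Let $\Pi$ be the matrix that subtracts cluster means.

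\begin{proposition}\label{pr:fe}
Suppose that Assumptions \ref{as:reg}--\ref{as:clt} hold and $\liminf\lambda_{\min}(V'\Pi V/n)>0$. Then (\ref{eq:gmm}) with $Z=[\Pi\hat Q,K'\Pi\hat Q]$ and $W=I/n$ satisfies $\hat\theta-\theta=O_p(n^{-1/2})$.
\end{proposition}

\section{Conclusion}\label{sec:concl}

Peer effects can be estimated without observing or modeling the network. Two random names and a count are enough, no part of this requirement can be dropped, and (\ref{eq:rho}) gives the value of further names.

The results have limits. They assume that outcomes and characteristics are observed for everyone and that reported links are true. The lower bounds use directed networks and leave the covariance of the errors unknown, so knowledge that links are mutual or that errors are independent may reduce the data needed. Finally, we have determined rates and not constants, and we have not studied finite-sample efficiency by simulation.

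\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Angrist, J., and A. Krueger (1995): ``Split-Sample Instrumental Variables Estimates of the Return to Schooling,'' \emph{Journal of Business and Economic Statistics}, 13, 225--235.
\item Borusyak, K., and P. Hull (2023): ``Nonrandom Exposure to Exogenous Shocks,'' \emph{Econometrica}, 91, 2155--2185.
\item Boucher, V., and A. Houndetoungan (2025): ``Estimating Peer Effects Using Partial Network Data,'' arXiv:2509.08145.
\item Bramoull\'e, Y., H. Djebbari, and B. Fortin (2009): ``Identification of Peer Effects through Social Networks,'' \emph{Journal of Econometrics}, 150, 41--55.
\item Breza, E., A. Chandrasekhar, T. McCormick, and M. Pan (2020): ``Using Aggregated Relational Data to Feasibly Identify Network Structure without Network Data,'' \emph{American Economic Review}, 110, 2454--2484.
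\item Chandrasekhar, A., and R. Lewis (2016): ``Econometrics of Sampled Networks,'' working paper.
\item Griffith, A. (2022): ``Name Your Friends, but Only Five? The Importance of Censoring in Peer Effects Estimates Using Social Network Data,'' \emph{Journal of Labor Economics}, 40, 779--805.
\item Hayes, A., and K. Levin (2025): ``Minimax Rates for the Linear-in-Means Model Reveal an Identifiability-Estimability Gap,'' arXiv:2410.10772.
\item Hayes, A., and K. Levin (2026): ``Estimating Peer Effects in Noisy, Low-Rank Networks via Network Smoothing,'' arXiv:2605.03204.
\item Herstad, E. (2023): ``Estimating Peer Effects and Network Formation Models with Missing Links,'' working paper.
\item Kelejian, H., and I. Prucha (1998): ``A Generalized Spatial Two-Stage Least Squares Procedure for Estimating a Spatial Autoregressive Model with Autoregressive Disturbances,'' \emph{Journal of Real Estate Finance and Economics}, 17, 99--121.
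\item Lewbel, A., X. Qu, and X. Tang (2025): ``Estimating Social Network Models with Link Misclassification,'' arXiv:2509.07343.
\item Manski, C. (1993): ``Identification of Endogenous Social Effects: The Reflection Problem,'' \emph{Review of Economic Studies}, 60, 531--542.
\item Marray, K. (2025): ``Estimating Spillover Effects from Sampled Connections,'' arXiv:2410.17154.
\item Martellosio, F. (2022): ``Non-Identifiability in Network Autoregressions,'' arXiv:2011.11084.
\item Ott, M., M. Harrison, K. Gile, N. Barnett, and J. Hogan (2019): ``Fixed Choice Design and Augmented Fixed Choice Design for Network Data with Missing Observations,'' \emph{Biostatistics}, 20, 97--110.
\item Steele, J. M. (1986): ``An Efron--Stein Inequality for Nonsymmetric Statistics,'' \emph{Annals of Statistics}, 14, 753--758.
\item Sun, G., and W. Zhang (2026): ``Flexible Imputation of Incomplete Network Data,'' arXiv:2604.03171.
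\item Tseng, Y. (2026): ``Spillover Inference from Partial Aggregated Relational Data,'' arXiv:2611.35560.
\item Tsybakov, A. (2009): \emph{Introduction to Nonparametric Estimation}, Springer.
\item Yauck, M. (2022): ``On the Estimation of Peer Effects for Sampled Networks,'' arXiv:2208.09102.
\end{list}}

\appendix

\section{Appendix: Proofs of Theorems \ref{th:rate} and \ref{th:clt}}

The absolute row sums of $G$, $H$, and $K$ are at most $1$, and those of $M=\sum_l\alpha^lG^l$ are at most $L$. With Assumption \ref{as:reg}, this gives $\|G\|\le\sqrt L$ and $\|M\|\le L$. It also shows that the entries of $\mu$, $V$, $Q$, $\hat Q$, and $Z_0$ are bounded by $C$. Assumption \ref{as:exo} then gives $\E y_i^2\le C$.

Let $S=Q'Q+(n/k)I$ and $T=\diag(S,S)$. For $b=(b_1',b_2')'$, define
\[
|b|_T^2=b'Tb=|Qb_1|^2+|Qb_2|^2+(n/k)|b|^2 .
\]
Let $\F$ be the $\sigma$-field generated by $H$, the coins, and the rows $K_j$ with $\chi_j=0$. The matrices $Z$ and $W$ are $\F$-measurable, and $\F$ is independent of $\varepsilon$. Also, $Z_i=0$ unless $\chi_i=1$. Given $(\F,\varepsilon)$, the rows $K_i$ with $\chi_i=1$ are independent and keep their original distribution.

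We use the Efron--Stein inequality (Steele, 1986). It states that a square-integrable function $f$ of independent inputs satisfies $\Var f\le\frac12\sum_l\E(f-f^{(l)})^2$, where $f^{(l)}$ is computed after redrawing input $l$.

\subsection{Proof of the Rate of Convergence}

\begin{lemma}[Relevance]\label{le:rel}
For every $t$, there is a vector $a$ with $|a|\le C|t|$ such that $b=(a',-\alpha a')'$ satisfies
\[
b'Z_0'Vt=|Qa|^2\ge ns|t|^2/L^2 .
\]
\end{lemma}

\begin{proof}
Write $t=(t_\beta',t_\gamma',t_\alpha)'$. Since $(I-\alpha G)\mu=X\beta+GX_c\gamma$,
\[
(I-\alpha G)Vt=(I-\alpha G)(Xt_\beta+GX_ct_\gamma)+t_\alpha G(X\beta+GX_c\gamma).
\]
The right side equals $Qa$ for some $a$ with $|a|\le C|t|$. Hence $b'Z_0'Vt=a'Q'(I-\alpha G)Vt=|Qa|^2$. Finally, $\sqrt{ns}\,|t|\le|Vt|=|MQa|\le L|Qa|$.
\end{proof}

\begin{lemma}[Sampling error]\label{le:samp}
For all nonrandom $b$ and $w$ with $|w|_\infty\le1$:
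\begin{enumerate}
\item[(a)] $\E\|\hat Q-Q\|_F^4\le Cn^2/k^2$;
\item[(b)] $\E|Zb|^2\le C|b|_T^2$;
\item[(c)] $\E[w'(Z-Z_0)b]^2\le C|b|_T^2$;
\item[(d)] $\E|Z_i|^4\le C$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each column sum $(H'\mathbf1)_l$ or $(K'\mathbf1)_l$ is a sum of independent $[0,1]$-valued variables with total mean at most $L$. Its fourth moment is therefore bounded. Part (d) follows from $|Z_i|\le C(1+(K'\mathbf 1)_i)$.

(a) For a column $x$ of $X$, let $\xi=(H-G)x$ and $\tilde\xi=(H-G)Gx$. The columns of $\hat Q-Q$ have the form $0$, $\xi$, or $H\xi+\tilde\xi$. Each entry of $\xi$ and $\tilde\xi$ averages $h\ge k/3$ independent, centered, bounded variables, so its fourth moment is at most $C/k^2$. By Jensen's inequality, $(H\xi)_i^4\le\sum_{j\ne i}H_{ij}\xi_j^4$, and $H_{ij}$ is independent of $\xi_j$. Every entry of $\hat Q-Q$ thus has fourth moment at most $C/k^2$. The Cauchy--Schwarz inequality gives (a).

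(b) Let $v_1=\hat Qb_1$ and $v_2=\hat Qb_2$. By (a),
\begin{equation}\label{eq:v}
\E(|v_1|^2+|v_2|^2)\le C|b|_T^2 .
\end{equation}
For a fixed vector $v$, independence of the rows of $K$ gives
\begin{equation}\label{eq:K}
\E|K'v|^2=|G'v|^2+\sum_jv_j^2\sum_i\Var(K_{ji})\le(L+1)|v|^2 .
\end{equation}
Let $v_2^+$ be the entrywise absolute value of $v_2$. It depends only on $H$. Since $|Zb|\le2|v_1|+4|K'v_2^+|$, part (b) follows from (\ref{eq:v}) and (\ref{eq:K}).

(c) Condition on $H$ and write $w'Zb=2w'Dv_1+(Pw)'v_2$. Redraw the pair $(\chi_l,K_l)$. The entry $(Pw)_l$ changes by at most $8$, and each other entry $(Pw)_j$ changes by at most $4K_{jl}$. So $w'Zb$ changes by at most
\[
2|v_{1l}|+8|v_{2l}|+4(K'v_2^+)_l .
\]
The Efron--Stein inequality, (\ref{eq:K}), and (\ref{eq:v}) give $\E\Var(w'Zb\mid H)\le C|b|_T^2$.

Since $K$ has a zero diagonal, $\E P=G$. Hence
\[
\E[w'(Z-Z_0)b\mid H]=w'(\hat Q-Q)b_1+(Gw)'(\hat Q-Q)b_2 .
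\]
As $|Gw|_\infty\le1$, it remains to show that $w'\xi$, $w'\tilde\xi$, and $w'H\xi$ have second moments at most $Cn/k$ whenever $|w|_\infty\le1$. The first two are sums of $n$ independent centered terms of variance at most $C/k$. The third has mean zero, because $H_{ij}$ is independent of $\xi_j$ for $i\ne j$. Redraw row $l$ of $H$, and mark the new values with a star. Then $w'H\xi$ changes by
\[
w_l\sum_{j\ne l}(H_{lj}-H^*_{lj})\xi_j+(H'w)_l(\xi_l-\xi_l^*).
\]
The first term has second moment at most $C/k$ by Jensen's inequality. So does the second, because $(H'w)_l$ has bounded second moment and does not involve row $l$. The Efron--Stein inequality completes the proof.
\end{proof}

\begin{lemma}[Validity of the moments]\label{le:mom}
For all nonrandom $b$ and $t$,
\[
\E(b'Z'e)^2\le C|b|_T^2,\qquad \E[b'(Z'\hat V-Z_0'V)t]^2\le C|b|_T^2|t|^2 .
\]
\end{lemma}

\begin{proof}
We use (\ref{eq:e}) and the identity
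\[
\hat Vt=Vt+t_\alpha GM\varepsilon+(K-G)(X_ct_\gamma+t_\alpha y).
\]
Three kinds of terms arise. First, for $A=I$ or $A=GM$, independence of $Z$ and $\varepsilon$ gives
\[
\E(b'Z'A\varepsilon)^2\le L\|A\|^2\,\E|Zb|^2 .
\]
Second, let $v$ be a function of $\varepsilon$. Given $(\F,\varepsilon)$, the terms $(Zb)_i((K-G)v)_i$ are independent and centered. Therefore
\[
\E[b'Z'(K-G)v]^2\le\sum_i\E(Zb)_i^2\sum_jG_{ij}\E v_j^2\le\E|Zb|^2\max_j\E v_j^2 .
\]
We apply this with $v=u$ and with $v=X_ct_\gamma+t_\alpha y$. Lemma \ref{le:samp}(b) bounds both of these kinds of terms. Third, $|Vt|_\infty\le C|t|$, so Lemma \ref{le:samp}(c) bounds $b'(Z-Z_0)'Vt$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th:rate}}

Let $\Delta=2+2(k/n)\|\hat Q-Q\|_F^2$. By Lemma \ref{le:samp}(a), $\E\Delta^2\le C$. The inequality $|\hat Qa|^2\le2|Qa|^2+2\|\hat Q-Q\|_F^2|a|^2$ gives $\hat S\preceq\Delta S$. By symmetry, $S\preceq\Delta\hat S$. Hence
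\[
\Delta^{-1}T^{-1}\preceq W\preceq\Delta T^{-1}.
\]
Write $|v|_*=|T^{-1/2}v|$ and $t=\hat\theta-\theta$. Note that $|t|\le3L$. Since $\theta$ is feasible in (\ref{eq:gmm}), we have $|Z'(y-\hat V\hat\theta)|_*\le\Delta|Z'e|_*$. Thus $|Z'\hat Vt|_*\le(1+\Delta)|Z'e|_*$, and
\[
|Z_0'Vt|_*\le U:=(1+\Delta)|Z'e|_*+3L\,\|T^{-1/2}(Z'\hat V-Z_0'V)\|_F .
\]
Each column $b$ of $T^{-1/2}$ has $|b|_T=1$. Lemma \ref{le:mom} and the Cauchy--Schwarz inequality therefore give $\E U\le C$.

Suppose that $s>0$ and $t\ne0$, and take $a$ and $b$ from Lemma \ref{le:rel}. Then
\[
|Qa|^2=b'Z_0'Vt\le|b|_TU\le C\big(|Qa|+|t|\sqrt{n/k}\big)U .
\]
Multiply by $|t|/|Qa|^2$ and use $|Qa|\ge\sqrt{ns}\,|t|/L$. We obtain
\begin{equation}\label{eq:key}
|\hat\theta-\theta|\le C\rho(n,k,s)\,U .
\end{equation}
Taking expectations and recalling that $|t|\le3L$ proves the theorem. \qed

\subsection{Proof of Asymptotic Normality}

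Here the constants may also depend on $k$, $\lambda$, and $\liminf s$. We have $|b|_T^2\le Cn|b|^2$, and the eigenvalues of $\bar W=nW$ lie in $[c,C]$. By Minkowski's inequality, $y_i$, $e_i$, and the rows $\hat V_i$ of $\hat V$ have bounded fourth moments.

\emph{Step 1: Linearization.} Let $J=Z_0'V/n$ and $\hat J=Z'\hat V/n$. The matrix $J$ is bounded, and by Lemma \ref{le:rel} its smallest singular value is at least $c$ for large $n$. By Lemma \ref{le:mom}, $\hat J=J+o_p(1)$ and $Z'e=O_p(\sqrt n)$. The unconstrained minimizer $BZ'y=\theta+BZ'e$ is thus within $O_p(n^{-1/2})$ of $\theta$. It equals $\hat\theta$ with probability tending to one.

Let $\ell=\bar WJ(J'\bar WJ)^{-1}\lambda$, which is bounded and $\F$-measurable, and let $\zeta=Z\ell$. Since $nB'\lambda=\ell+o_p(1)$,
\[
\sqrt n\,\lambda'(\hat\theta-\theta)=\zeta'e/\sqrt n+o_p(1).
\]
Lemma \ref{le:samp}(d) gives $\sum_i\zeta_i^4=O_p(n)$. Moreover, $\zeta'\hat V\lambda/n=\ell'\hat J\lambda=|\lambda|^2+o_p(1)$ and $|\hat V\lambda|^2=O_p(n)$. By the Cauchy--Schwarz inequality, $n/|\zeta|^2=O_p(1)$.

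\emph{Step 2: The variance.} Write $\zeta'e=\zeta'\varepsilon-\sum_i\psi_i$, where $\psi_i=\zeta_i((K-G)u)_i$. Given $(\F,\varepsilon)$, the $\psi_i$ are independent and centered. The sum of their variances is
\[
\Gamma=u'\Lambda u,\qquad \Lambda=h^{-1}\big[\diag(G'\zeta^2)-G'\diag(\zeta^2)G\big],
\]
where $\zeta^2$ is the entrywise square. We have $u=\E u+\alpha M\varepsilon$ with $|\E u|_\infty\le C$. Both $\|\Lambda\|_F$ and $|\Lambda\E u|$ are at most $C|\zeta^2|$.

Under Assumption \ref{as:clt}, $\Var(\varepsilon'A\varepsilon)\le C\|A\|_F^2$ for every fixed matrix $A$. Indeed, the terms that belong to different unordered pairs of clusters are uncorrelated, and each has variance at most $C$ times the squared norms of its blocks. It follows that $\Var(\Gamma\mid\F)\le C\sum_i\zeta_i^4=O_p(n)$, so
\begin{equation}\label{eq:Gamma}
\Gamma=\E(\Gamma\mid\F)+o_p(n).
\end{equation}
Define $\omega^2=[\zeta'\Var(\varepsilon)\zeta+\E(\Gamma\mid\F)]/n$. It is $\F$-measurable, and $\omega^2\ge|\zeta|^2/(Ln)$. Hence $1/\omega=O_p(1)$.

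\emph{Step 3: The limit.} For independent centered variables $Y_i$, Lindeberg's replacement argument gives
\[
\Big|\E e^{\mathrm i\nu\sum Y_i}-e^{-\nu^2\sum\E Y_i^2/2}\Big|\le C|\nu|^3\sum\E|Y_i|^3 .
\]
Apply this first to $\psi_i/(\omega\sqrt n)$, given $(\F,\varepsilon)$, and use (\ref{eq:Gamma}) to replace $\Gamma$ by $\E(\Gamma\mid\F)$. Then apply it to the cluster sums $\sum_{i\in g}\zeta_i\varepsilon_i/(\omega\sqrt n)$, given $\F$. In both cases, the third moments sum to $O_p(n^{-1/2})$, because $\sum_i|\zeta_i|^3=O_p(n)$. All approximation errors are bounded by $2$, so they also vanish in expectation. The characteristic function of $\zeta'e/(\omega\sqrt n)$ therefore converges to $e^{-\nu^2/2}$.

\emph{Step 4: The standard error.} Let $Y_g=\sum_{i\in g}\zeta_ie_i$. Given $(\F,\varepsilon)$, the $Y_g$ are independent, and $\sum_g\E(Y_g^4\mid\F)\le C\sum_i\zeta_i^4=O_p(n)$. Chebyshev's inequality gives
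\[
\sum_gY_g^2=\sum_g\Big(\sum_{i\in g}\zeta_i\varepsilon_i\Big)^2+\Gamma+o_p(n).
\]
A second application, given $\F$, and (\ref{eq:Gamma}) show that this equals $n\omega^2+o_p(n)$. Finally,
\[
|n\lambda'BZ_i\hat e_i-\zeta_ie_i|\le o_p(1)\,|Z_i|\,(|e_i|+|\hat V_i|),
\]
with the same $o_p(1)$ factor for all $i$. By the fourth-moment bounds, the squares of these differences sum to $o_p(n)$. Clusters are bounded, so $n\,\widehat{\mathrm{se}}^{\,2}=\omega^2+o_p(1)$. Slutsky's theorem proves Theorem \ref{th:clt}. \qed

\section{Appendix: Proofs of the Lower Bounds}

We use the two-point bound, which follows from Pinsker's inequality (Tsybakov, 2009, Chapter 2). If two distributions of the data have Kullback--Leibler divergence at most $1/2$ and their parameters are at distance $\delta$, then every estimator has expected error at least $\delta/4$ under one of them.

All our examples have $y=\mu+\eta$, where, given the network, the $\eta_i$ are independent and centered. This is model (\ref{eq:model}) with $\varepsilon=(I-\alpha G)\eta$.

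\subsection{Proof of Proposition \ref{pr:bench}}

Let $t$ be an eigenvector of $V'V$ for its smallest eigenvalue, with $|t|=\min\{1,(ns)^{-1/2}\}/(2L^2)$. At the parameter $\theta+t$, the matrix $M$ becomes $M^*=M(I-t_\alpha GM)^{-1}$. Its spectral norm and absolute column sums are at most $2L$. The new mean $\mu^*$ satisfies $\mu^*-\mu=M^*Vt$, so $|\mu^*-\mu|\le2L\sqrt{ns}\,|t|\le1$. Take $\eta\sim N(0,I)$ in both models. Then $\|\Var\varepsilon\|\le(1+\sqrt L)^2\le4L$, and the divergence is $|\mu^*-\mu|^2/2\le1/2$. The two-point bound applies. \qed

\subsection{A Family of Networks}

Let $X=[\mathbf1,x]$, $X_c=x$, $\beta=0$, and $\gamma=1$. For an integer $N$, a group has $9N$ members of three kinds.
\begin{itemize}
\item There are $4N$ \emph{intermediaries}, $N$ of each type $(x,z)\in\{-1,1\}^2$. An intermediary of type $(x,z)$ has covariate $x$ and exactly one friend, her own leaf.
\item There are $4N$ \emph{leaves}. The leaf of an intermediary of type $(x,z)$ has covariate $z$ and no friends.
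\item There are $N$ \emph{egos}, with covariate $0$. Their friends are intermediaries. We write $\bar x_i$ and $\bar z_i$ for the averages of $x$ and $z$ over the friends of ego $i$.
\end{itemize}
Then $\mu_i=0$ for leaves, $\mu_i=z$ for intermediaries, and $\mu_i=\bar x_i+\alpha\bar z_i$ for egos. Non-egos always have $\eta_i\sim N(0,1)$. Their outcomes and reports thus have a fixed distribution, independent of the egos' data. Different egos will always be independent. Whenever we prescribe the types of an ego's friends, she picks distinct intermediaries of these types uniformly at random.

\begin{lemma}\label{le:net}
If every ego has $|\bar z_i|\ge\tau$, then $s\ge\tau^2/18$ in a population made of such groups.
\end{lemma}

\begin{proof}
The row of $V$ is $(1,x,z,0)$ for an intermediary and $(1,0,\bar x_i,\bar z_i)$ for an ego. For $v\in\mathbb R^4$, the intermediaries of a group contribute $4N(v_1^2+v_2^2+v_3^2)$ to $|Vv|^2$. Each ego contributes
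\[
(v_1+v_3\bar x_i+v_4\bar z_i)^2\ge\tau^2v_4^2/2-2(v_1^2+v_3^2).
\]
The total for the group is at least $N\tau^2|v|^2/2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:nec}}

(a) and (c). Let $N=16r$. Each ego draws a fair sign $\sigma$ and takes
\[
4r+\sigma r(z-\alpha x)
\]
friends of each type $(x,z)$. These numbers are integers between $2r$ and $6r$, and they sum to $16r$. We obtain $\bar z_i=\sigma/4$ and $\bar x_i=-\alpha\sigma/4$, so $\mu_i=0$. Take $\eta_i\sim N(0,1)$. The ego's outcome is then standard normal and independent of her friends, and her count is $16r$.

In survey (a), averaging over $\sigma$ shows that the named friend is uniform over the intermediaries of the group. In survey (c), let each ego name $k$ of her friends of type $(1,1)$, chosen at random. She has at least $2r>k$ such friends. Her names form a uniform $k$-subset of that type. In both surveys, the distribution of the data does not depend on $\alpha$.

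(b) Let $N=2r$ and $d=(1+\alpha)r$. This is an odd integer with $k<d<2r$. Each ego draws independent fair signs $z_1,\dots,z_{2r}$ and takes $d$ friends of types $(z_1,z_1),\dots,(z_d,z_d)$. Then
\[
\mu_i=(1+\alpha)\bar z_i=\frac1r\sum_{l\le d}z_l ,
\]
and $|\bar z_i|\ge1/(2r)$ because $d$ is odd. Let $\eta_i=r^{-1}\sum_{l>d}z_l+\eta_i^0$, with an independent $\eta_i^0\sim N(0,1)$. This noise is centered and independent of the network. The outcome is
\[
y_i=\frac1r\sum_{l\le2r}z_l+\eta_i^0 .
\]
By exchangeability, the $k$ named friends can be taken to be the first $k$ drawn. Their joint distribution with $y_i$ does not depend on $d$, and hence not on $\alpha$.

In all cases, Lemma \ref{le:net} gives the lower bound on $s$. Groups are bounded, $|\alpha|\le1-1/r$, and the $\eta_i$ have variance at least one and bounded fourth moments. So Assumptions \ref{as:reg}, \ref{as:exo}, and \ref{as:clt} hold, with the groups as clusters and with $L$ depending only on $r$. \qed

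\subsection{Proof of Theorem \ref{th:minimax}}

The upper bound is Theorem \ref{th:rate}. For the lower bound, let $\phi=ns_0\min(1,ks_0)$, so that $\phi^{-1/2}\ge\rho(n,k,s_0)/2$. We may assume that $\phi\ge1$. Otherwise, increase $s_0$ until $\phi=1$. This only shrinks the class, and it is possible because $\phi\ge1$ at $s_0=1/144$. It then suffices to prove a lower bound of $c\phi^{-1/2}$.

\emph{Step 1: The networks.} Let $q=\lfloor1/(6\sqrt{s_0})\rfloor\ge2$ and $\tau=1/q$. Then $6\sqrt{s_0}\le\tau\le12\sqrt{s_0}$ and $\tau\le1/2$. Let $d$ be the largest multiple of $2q$ not exceeding $1/(9s_0)$. Then $d\ge1/(18s_0)$ and $9d\le n$. Form as many groups with $N=d$ as possible. They cover at least half of the population. The remaining individuals are isolated, with $x=0$ and $\eta_i\sim N(0,1)$.

Each ego draws a fair sign $\sigma$. She takes $d(1+\sigma\tau)/2$ friends of type $(1,1)$ and $d(1-\sigma\tau)/2$ friends of type $(1,-1)$. Thus $\bar x_i=1$ and $\bar z_i=\sigma\tau$. By Lemma \ref{le:net}, $s\ge\tau^2/36\ge s_0$.

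\emph{Step 2: Two hypotheses.} Fix $\alpha_1\in(0,1/2]$. Under $P_1$, let $\alpha=\alpha_1$ and $\eta_i\sim N(0,1)$. Under $P_0$, let $\alpha=0$, and let each ego have $\eta_i=\alpha_1\tau\sigma^*+\eta_i^0$, where $\sigma^*$ is an independent fair sign and $\eta^0_i\sim N(0,1)$. The column sums of $G$ are at most $1$, those of $M$ are at most $3$, and $\|\Var\varepsilon\|\le9/2$. Every realization therefore lies in $\mathcal P(n,s_0)$. The minimax risk is at least the larger of the average risks under $P_0$ and $P_1$.

For one ego, let $Y=y_i-1$ and let $\mathcal N$ be her list of names, in random order. Each of $Y$ and $\mathcal N$ has the same distribution under both hypotheses. Under $P_0$ they are independent, while under $P_1$ they are independent given $\sigma$. By Bayes' rule, the likelihood ratio is $1+f_1(Y)f_2(\mathcal N)$, where
\[
f_1(Y)=\E_1(\sigma\mid Y)=\tanh(\alpha_1\tau Y),\qquad f_2(\mathcal N)=\E_1(\sigma\mid\mathcal N).
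\]
The divergence for this ego is at most the $\chi^2$ divergence, which is
\[
\E f_1^2\;\E f_2^2\le2\alpha_1^2\tau^2\,\E f_2^2 .
\]

\emph{Step 3: The information in the names.} We claim that $\E f_2^2\le C\min(1,ks_0)$. Since $|f_2|\le1$, this is clear if $k>d/8$, because then $ks_0>1/144$. Suppose that $k\le d/8$, and let $p_\pm$ be the law of $\mathcal N$ given $\sigma=\pm1$. Then
\[
\E f_2^2=\sum\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\sum(\sqrt{p_+}-\sqrt{p_-})^2\le\mathrm{KL}(p_+\|p_-).
\]
Given the types of the named friends, their identities do not depend on $\sigma$. Given the first $l<k$ types, the probability that the next one is $(1,1)$ lies in $[1/8,7/8]$ under either sign. The two probabilities differ by $d\tau/(d-l)\le8\tau/7$. Bernoulli laws with means $m$ and $m'$ have divergence at most $(m-m')^2/(m'(1-m'))$, which here is at most $12\tau^2$. The chain rule gives $\mathrm{KL}(p_+\|p_-)\le12k\tau^2$, and the claim follows.

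Summing over the egos gives $\mathrm{KL}(P_1\|P_0)\le C\alpha_1^2\phi$. Take $\alpha_1=c\phi^{-1/2}$, with $c\le1/2$ small enough that the divergence is at most $1/2$. The two-point bound completes the proof. \qed

\section{Appendix: Proofs for the Extensions}

Since $k=2$, the eigenvalues of $T$ lie between $n/2$ and $Cn$.

\subsection{Proof of Proposition \ref{pr:missing}}

Add the $R_i$ to $\F$. The matrix $Z$ is still $\F$-measurable, and $Z_i=0$ unless $\chi_i=1$. Beyond these facts, the proofs of Lemma \ref{le:mom} and Theorem \ref{th:clt} use only parts (b)--(d) of Lemma \ref{le:samp}. Parts (b) and (d) hold because $|Z_i|\le C(1+(K'\mathbf1)_i)$.

For (c), note that each product in (\ref{eq:ipw}) contains each weight $\kappa_j$, each coin, each row of $H$, and each row of $K$ at most once. Hence $\E Z=Z_0$. Each entry of $w'Z$ is a sum of bounded terms indexed by $(i)$, $(i,l)$, $(j,i)$, or $(j,i,l)$. These terms carry the weights $1$, $H_{il}$, $K_{ji}$, and $K_{ji}H_{jl}$, respectively, and depend only on the variables of the individuals in the index. The terms that involve individual $m$ have total weight at most $C(1+(H'\mathbf1)_m+(K'\mathbf1)_m)$. This bound does not depend on $m$'s own variables. The Efron--Stein inequality, with inputs $(\chi_m,R_m,H_m,K_m)$, gives a variance of at most $Cn$. \qed

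\subsection{Proof of Proposition \ref{pr:endog}}

Condition on $(G,\varepsilon)$. Lemmas \ref{le:rel} and \ref{le:samp} and inequality (\ref{eq:key}) hold for every $X$. It suffices to show that $\E U\le C$ when we also average over $X$.

The outcomes are now bounded. The proof of Lemma \ref{le:mom} therefore changes only for the terms $b'Z'w$ with $w=\varepsilon$ or $w=GM\varepsilon$. In both cases, $w$ is fixed and $|w|_\infty\le C$. Lemma \ref{le:samp}(c) bounds $(Z-Z_0)'w$. Each entry of $Z_0'w$ has the form $x'A'w$, where $x$ is a column of $X$ and $A$ is $G^l$ or $G'G^l$ for some $l\le2$. Since $|A'w|_\infty\le C$, this is a sum of $n$ independent, centered, bounded terms. Hence $Z'e$ and $Z'\hat V-Z_0'V$ have second moments at most $Cn$, and $\E U\le C$. \qed

\subsection{Proof of Proposition \ref{pr:fe}}

The matrices $G$, $K$, and $M$ map vectors that are constant within clusters to vectors of the same kind, and $\Pi$ maps such vectors to zero. The intercepts thus cancel from $Z'y$ and $Z'\hat V$, and we may set them to zero.

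Since $K$ has independent rows and a zero diagonal, $\E K^2=G^2$. Also, $\E\hat Q=Q$, and $H$, $K$, and $\varepsilon$ are independent. It follows that $\E Z'e=0$ and $\E Z'\hat V=[\Pi Q,G'\Pi Q]'V$. Take $a$ and $b$ from Lemma \ref{le:rel}. Then $b'\E(Z'\hat V)t=|\Pi Qa|^2$, and
\[
|\Pi Vt|=|\Pi M\Pi Qa|\le L|\Pi Qa| .
\]
So the smallest singular value of $\E Z'\hat V/n$ stays away from zero. Both $Z'e$ and $Z'\hat V$ are sums of independent cluster terms with bounded second moments. Hence $Z'e=O_p(\sqrt n)$ and $Z'\hat V=\E Z'\hat V+O_p(\sqrt n)$. The formula $BZ'y=\theta+BZ'e$ gives the result, as in Step 1 of the proof of Theorem \ref{th:clt}. \qed

\end{document}
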